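# The pseudocentre of polycyclic and arithmetic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to finite index, the pseudocentre of every polycyclic-by-finite group and every arithmetic group, and we characterize exactly when it is trivial. It follows that the pseudocentre of a lattice in a connected semisimple Lie group with finite centre and no compact factors is its centre. We also compute the pseudocentres of the Baumslag–Solitar groups, answering a question of Brescia, Di Siena, Ingrosso and Trombetti, and we disprove their conjecture on McLain groups.

## 1. Introduction

The *pseudocentre* of a group $G$ is $P(G)=\bigcap_{g\in G}C_G(g)^G$. Wiegold [9] introduced it and showed that it is non-trivial in non-trivial finite groups. It contains the centre and every minimal normal subgroup, and a surjection $G\to H$ maps $P(G)$ into $P(H)$ [1, 2.1, 2.8].

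### Previous results

To my knowledge, the best previous results are those of Brescia, Di Siena, Ingrosso and Trombetti [1].

- If $G'$ is nilpotent, so is $P(G)$. A soluble group with $P(G)=G$ is abelian [1, 2.18, 2.27].
- One polycyclic group, $\mathbb Z^2\rtimes\mathbb Z$ with the Fibonacci matrix, is shown to have trivial pseudocentre. Non-trivial nilpotent-by-finite groups have non-trivial pseudocentre [1, 3.2, 3.11].
- The pseudocentres of $\mathrm{SL}_2(\mathbb Z)$ and $\mathrm{GL}_2(\mathbb Z)$ are their centres. Non-trivial free products other than $C_2*C_2$ have trivial pseudocentre [1, 6.4, 6.5, 6.9]. Genevois proved that acylindrically hyperbolic groups have finite pseudocentre [1, 6.17]. His theorem does not apply to higher-rank lattices.
- $P(BS(1,n))=1$ for $|n|\ge2$. The general Baumslag–Solitar group is left open [1, 3.4, Question 3.6].
- Over a field, $P(\mathrm{UT}_n)=Z_{\lfloor n/2\rfloor}(\mathrm{UT}_n)$ for the unitriangular group. An extension to all posets is conjectured [1, 4.2, Conjecture 4.9].

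### New results

Say that a group is *of arithmetic type* if it is isomorphic to a subgroup $\Gamma\le\mathrm{GL}_n(\mathbb Z)$ that contains a finite-index subgroup of $[\mathbf G^\circ,\mathbf G^\circ](\mathbb Z)$, where $\mathbf G$ is the Zariski closure of $\Gamma$. This class contains the arithmetic subgroups of all linear algebraic $\mathbb Q$-groups. It also contains all polycyclic-by-finite groups (see §2).

The Fitting subgroup $F$ of such a group is finitely generated and nilpotent. Let $\mathfrak n$ be the rational Mal'cev Lie algebra of $F$ modulo torsion. Let $\mathbf H$ be the identity component of the Zariski closure of the image of $\Gamma$ in $\mathrm{GL}(\mathfrak n)$. For $h\in\mathbf H(\mathbb C((t)))$ put
$$\operatorname{Fix}(h)=\{\eta\in\mathfrak n\otimes\mathbb C[[t]]:h\eta=\eta\},$$
and define the $\Gamma$-invariant subspace
$$\mathfrak p=\mathfrak n\cap\bigcap_{h\in\mathbf H(\mathbb C((t)))}\ \sum_{\gamma\in\Gamma}\gamma\operatorname{Fix}(h).$$
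It depends only on the Zariski closure of the image of $\Gamma$ in $\mathrm{GL}(\mathfrak n)$.

**Theorem A.** *Let $\Gamma$ be of arithmetic type.*

1. *$P(\Gamma)$ is finitely generated and finite-by-nilpotent.*
2. *$P(\Gamma)$ is commensurable with $\{x\in F:\log x\in\mathfrak p\}$. In particular, its Hirsch length is $\dim\mathfrak p$.*
3. *$P(\Gamma)=1$ if and only if $\mathfrak p=0$ and $\Gamma$ has no non-trivial finite normal subgroup.*

**Corollary B.**

1. *For $n\ge1$ and $A\in\mathrm{GL}_n(\mathbb Z)$, the group $\mathbb Z^n\rtimes_A\mathbb Z$ has trivial pseudocentre if and only if no eigenvalue of $A$ is a root of unity.*
2. *$P(\Gamma)=Z(\Gamma)$ for every lattice $\Gamma$ in a connected semisimple Lie group with finite centre and no compact factors, for example $\mathrm{SL}_n(\mathbb Z)$ and $\mathrm{Sp}_{2n}(\mathbb Z)$. The same holds for $\mathrm{GL}_n(\mathbb Z)$ and $\mathrm{UT}_n(\mathbb Z)$.*
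3. *If $\Gamma$ is of arithmetic type and acts completely reducibly on $\mathfrak n$, then $\mathfrak p\otimes\mathbb C$ is the sum of the irreducible $\mathbb C\Gamma$-submodules in which $\mathbf H$ has the weight zero.*
4. *A group of arithmetic type that equals its pseudocentre is central-by-finite.*
5. *There is a polycyclic group with non-trivial pseudocentre in which all non-trivial conjugacy classes are infinite.*

The Baumslag–Solitar groups are treated in Theorem C (§7), and the conjecture in Theorem D (§8).

## 2. Set-up

We use the Mal'cev correspondence and the following standard facts [7], [6].

- Polycyclic-by-finite groups embed in some $\mathrm{GL}_n(\mathbb Z)$.
- Virtually soluble subgroups of $\mathrm{GL}_n(\mathbb Z)$ are polycyclic-by-finite and closed in the congruence topology.
- If $\mathbf V$ is unipotent, a Zariski-dense subgroup of $\mathbf V(\mathbb Q)$ contains a positive power of each element of $\mathbf V(\mathbb Q)$. If it lies in $\mathbf V(\mathbb Z)$, it has finite index there.

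For a polycyclic-by-finite $\Gamma\le\mathrm{GL}_n(\mathbb Z)$, the group $[\mathbf G^\circ,\mathbf G^\circ]$ is unipotent and $(\Gamma\cap\mathbf G^\circ)'$ is dense in it. So $\Gamma$ is of arithmetic type.

Until the end of §5, fix $\Gamma\le\mathrm{GL}_n(\mathbb Z)$ as in the definition of arithmetic type. Write $g=g_sg_u$ for the Jordan decomposition. Put
$$\mathbf D=[\mathbf G^\circ,\mathbf G^\circ],\qquad \Delta=\Gamma\,\mathbf D(\mathbb Z),\qquad \Gamma_1=\{g\in\Gamma\cap\mathbf G^\circ:g\equiv1\bmod 3\}.$$
Then $\Gamma_1$ is normal in $\Gamma$, of finite index in $\Delta$, and dense in $\mathbf G^\circ$. The eigenvalues of an element of $\Gamma_1$ generate a torsion-free group, because a root of unity congruent to $1$ modulo $3$ equals $1$.

**(2.1)** *If $u\in\mathbf D(\mathbb Q)$ and $g\in\Gamma_1$, then $ug^ju^{-1}\in\Gamma_1$ for some $j\ge1$.*

Indeed, some $ug^ju^{-1}$ is integral. It lies in $\mathbf Dg^j$, hence in $\Delta$, and we take a further power.

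The radical of $\mathbf D$ is unipotent. Since $\mathbf D(\mathbb Z)\supseteq\Gamma_1'$ is Zariski dense, $\mathbf D$ has no $\mathbb Q$-simple quotient with compact real points. Let $\widetilde{\mathbf D}$ be its simply connected cover. Strong approximation [5, Theorem 7.12], together with the same property for unipotent groups, gives:

**(2.2)** *$\widetilde{\mathbf D}(\mathbb Q)$ is dense in the group of finite adelic points of $\widetilde{\mathbf D}$.*

Unipotent elements of $\mathbf D(\mathbb Q_q)$ lift to $\widetilde{\mathbf D}(\mathbb Q_q)$.

### The nilpotent part

Let $\mathbf U$ be the unipotent radical of $\mathbf G$, let $\mathbf Z=C_{\mathbf G}(\mathbf G^\circ)=\ker\mathrm{Ad}$, and let $\mathbf S$ be the largest central torus of $\mathbf G^\circ$. Then $(\mathbf Z\mathbf U)^\circ=\mathbf S\times\mathbf U$ is the largest connected nilpotent normal subgroup. Put
$$R=\Delta\cap\mathbf Z\mathbf U,\qquad N=\Gamma_1\cap\mathbf S\mathbf U.$$
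The Fitting subgroup $F$ is locally nilpotent and linear, hence soluble, hence polycyclic and nilpotent. So the torsion-free group $N$ has finite index in both $F$ and $R$.

The group $\mathbf Z$ is central-by-finite, so $\mathbf Z'$ is finite, and $\mathbf Z$ commutes with $\mathbf U$. Thus $R$ is finitely generated and finite-by-nilpotent. Modulo torsion, $N$, $F$ and $R$ have the same Lie algebra $\mathfrak n$. In particular there is a $\Gamma$-equivariant map $\log:R\to\mathfrak n$.

**(2.3)** *The action of $\Gamma_1$ on $\mathfrak n$ extends to a surjective $\mathbb Q$-morphism $\rho:\mathbf G^\circ\to\mathbf H$. The fixed space of $\rho(g)$ depends only on the centralizer of $g$ in the matrix algebra $\mathrm M_n$.*

To see this, let $\theta:\mathfrak n\to\operatorname{Lie}\mathbf U$ be induced by the homomorphism $x\mapsto x_u$ on $N$. Let $\mathfrak n_1$ be the Lie algebra of $N\cap\mathbf U$. The group $\Gamma_1$ acts trivially on $\ker\theta$ and on $\mathfrak n/\mathfrak n_1$, and $\mathfrak n_1\cap\ker\theta=0$. So any complement of $\ker\theta$ containing $\mathfrak n_1$ is invariant. Hence $\mathfrak n$ is the direct sum of a trivial module and a submodule of $\mathrm M_n(\mathbb Q)$ under conjugation. This proves (2.3).

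### Good elements

Call $g\in\mathbf G^\circ$ *regular* if it has the largest number of distinct eigenvalues among elements of $\mathbf G^\circ$. Regular elements form a dense open set.

Let $g$ be regular and let $\mathbf T$ be a maximal torus containing $g_s$. Distinct weights of $\mathbf T$ on $\mathbb C^n$ take distinct values on $g_s$, so $g_s$ and $\mathbf T$ have the same centralizer in $\mathrm M_n$. Hence $\mathbf T$ is unique, and it is defined over $\mathbb Q$ when $g$ is rational. Put $\mathbf C=C_{\mathbf G}(\mathbf T)$. Then $\mathbf C^\circ$ is a Cartan subgroup, so
$$\mathbf C^\circ=\mathbf T\times\mathbf V,\qquad \mathbf V=\mathbf C\cap\mathbf U,\qquad \mathbf G^\circ=\mathbf D\mathbf C^\circ.$$
Also $C_{\mathbf G}(g)\le\mathbf C$ and $g_u\in\mathbf V$.

The group $\mathbf C$ acts on the vector group $\mathbf V/\mathbf V'$ through a finite linear group. Let $\mathbf V^*$ consist of the elements of $\mathbf V$ whose images have trivial stabilizer in this finite group. This set is open, dense, and closed under positive powers.

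Call $g$ *good* if $g\in\Gamma_1$, $g$ is regular, and $g_u\in\mathbf V^*$. Then each element of $C_{\mathbf G}(g)$ acts trivially on $\mathbf T$ and on $\mathbf V/\mathbf V'$, and therefore unipotently on $\operatorname{Lie}\mathbf C$. Positive powers of a good element are good and have the same centralizer. Its $\mathbf D(\mathbb Q)$-conjugates lying in $\Gamma_1$ are also good.

**Lemma 1.** *Let $\mathbf T,\mathbf C,\mathbf V$ be attached to a regular element $g_0\in\Gamma_1$. Let $v\in\mathbf V^*(\mathbb Q)$ and let $p$ be a prime. For some $j\ge1$ there are good elements $g\in\mathbf C^\circ$ with $g_u$ arbitrarily close to $v^j$ in $\mathbf V(\mathbb Q_p)$. In particular, good elements exist.*

*Proof.* Surjective $\mathbb Q$-morphisms map arithmetic groups onto arithmetic groups [5, Theorem 4.1]. So $\mathbf C^\circ(\mathbb Z)$ and $\mathbf G^\circ(\mathbb Z)$ have commensurable images in $\mathbf G^\circ/\mathbf D$, and a finite-index subgroup of $\Gamma_1$ lies in $\mathbf C^\circ(\mathbb Z)\mathbf D(\mathbb Z)$. Hence $\Delta\cap\mathbf C^\circ$, and so also $\Gamma_1\cap\mathbf C^\circ$, has dense image in $\mathbf G^\circ/\mathbf D$.

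The unipotent part of that quotient is $\mathbf V/(\mathbf V\cap\mathbf D)$, and $\Gamma_1$ contains a finite-index subgroup of $(\mathbf V\cap\mathbf D)(\mathbb Z)$. So $\Gamma_1\cap\mathbf C^\circ$ has Zariski-dense projection to $\mathbf V$. Therefore $v^j=(g_1)_u$ for some $j\ge1$ and $g_1\in\Gamma_1\cap\mathbf C^\circ$.

Take $g=g_1g_0^{p^a}$ with $a\to\infty$. Then $g_u\to v^j$, so eventually $g_u\in\mathbf V^*$. A ratio of two distinct weights of $\mathbf T$ takes a value of infinite order on $(g_0)_s$. Hence $g$ is regular for all but finitely many $a$. ∎

## 3. Pushing centralizers into congruence subgroups

In [1], centralizers in $\mathrm{SL}_2(\mathbb Z)$ are placed in congruence subgroups, modulo the centre, by solving Pell equations. Here we instead conjugate a centralizer by a rational matrix with suitable denominators. We need a form of Chevalley's theorem on units [2] with primes of degree one. The proof follows his method.

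**Lemma 2.** *Let $E$ be the group of $S$-units of a number field $K$, with $S$ finite, and let $k\ge1$. There are finitely many embeddings $K\to\mathbb Q_q$, for distinct primes $q$ exceeding any prescribed bound, such that every $x\in E$ congruent to $1$ modulo $q$ under each of them lies in $E^k$.*

*Proof.* Let $w$ be the number of roots of unity in $K$. Start with one embedding $K\to\mathbb Q_{q_0}$, with $q_0$ large. Put $a=wk(q_0-1)$ and $K'=K(\mu_a)$. The subgroup $E_1=E\cap(K'^\times)^a$ has finite index in $E$.

For each non-trivial coset $xE_1$, Chebotarev's theorem for $K'(x^{1/a})/K'$ gives infinitely many degree-one primes of $K'$ modulo which $x$ is not an $a$-th power. Choose one for each coset, over distinct large rational primes, and add the resulting embeddings.

If $x\equiv1$ under all the embeddings, then $x\in E_1$, say $x=z^a$ with $z\in K'$. By Sah's lemma, $H^1(\mathrm{Gal}(K'/K),\mu_a)$ is killed by $i-1$ whenever $\zeta\mapsto\zeta^i$ belongs to the Galois group. So it is killed by $w$. Applying this to the cocycle $\sigma(z)/z$ gives $z^w\in K^\times\mu_a$, so $x^w=y^a$ with $y\in E$. Thus $x=\zeta y^{k(q_0-1)}$ for a root of unity $\zeta\in K$. Reduction modulo $q_0$ gives $\zeta=1$. ∎

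**Proposition 3.** *If $g$ is good, then $P(\Gamma)\le C_R(g)^\Gamma$.*

*Proof.* Fix $m\ge1$ and let $\Delta(m)$ be the kernel of reduction modulo $m$ on $\Delta$. We will find $h\in\Gamma$ with
$$C_\Gamma(h)\le C_R(g)\Delta(m).\tag{3.1}$$
This gives $P(\Gamma)\le C_R(g)^\Gamma\Delta(m)$ for all $m$. The proposition follows, because the virtually nilpotent group $C_R(g)^\Gamma$ is closed in the congruence topology.

Let $\mathbf T,\mathbf C,\mathbf V$ be attached to $g$, and put $\Theta=C_\Delta(g)\le\mathbf C$. Write
$$\operatorname{Lie}\mathbf G=\operatorname{Lie}\mathbf C\oplus\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha,$$
where $\Phi$ is the set of non-zero weights of $\mathbf T$. Elements of $\mathfrak g_\alpha$ are nilpotent matrices in $\operatorname{Lie}\mathbf D$.

**Step 1: reading off eigenvalues.** There are finitely many groups $\langle c,\mathbf C^\circ\rangle$ with $c\in\mathbf C$. Each is abelian modulo the unipotent normal subgroup $\mathbf V$, so each is triangularizable on every $\mathfrak g_\alpha$ over $\overline{\mathbb Q}$. Collect the vectors of triangularizing bases, together with their coordinate functionals extended to $\mathrm M_n$.

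We obtain a number field $K$ splitting $\mathbf T$ and a finite set $\Pi$ of pairs $(X,\phi)$ defined over $K$. In each pair, $X$ lies in some $\mathfrak g_\alpha$ and $\phi(X)=1$. For $c\in\mathbf C$, every eigenvalue of $\mathrm{Ad}\,c$ on $\bigoplus\mathfrak g_\alpha$ equals $\phi(cXc^{-1})$ for some pair in $\Pi$. For $c\in\Theta$ these eigenvalues lie in the unit group $E$ of $K$, and the eigenvalues on $\operatorname{Lie}\mathbf C$ equal $1$.

**Step 2: there is $k\ge1$ such that, if $c\in\Theta$ and all eigenvalues of $\mathrm{Ad}\,c$ lie in $E^k$, then $c\in C_R(g)\Delta(m)$.**

The normal subgroup $\Theta_m=\Theta\cap\mathbf C^\circ\cap\Delta(m)$ has finite index $e$ in $\Theta$. Define the homomorphism $\varepsilon:\Theta_m\to E^\Phi$ by $\varepsilon(b)=(\alpha(b_s))_\alpha$. Let $j$ be the order of the torsion subgroup of its cokernel, let $w$ be the number of roots of unity in $K$, and put $k=jew$.

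For $c$ as in the claim, $\varepsilon(c^e)=y^k$ for some $y\in E^\Phi$. Then $y^j=\varepsilon(b)$ for some $b\in\Theta_m$. Each eigenvalue $\lambda$ of $\mathrm{Ad}\,c$ on $\mathfrak g_\alpha$ therefore satisfies $\lambda^e=\alpha(b_s^w)^e$. Since $E^w$ is torsion-free, $\lambda=\alpha(b_s^w)$.

Put $c'=cb^{-w}\in\Theta$. By triangularizability, $\mathrm{Ad}\,c'$ is unipotent on every $\mathfrak g_\alpha$. It is also unipotent on $\operatorname{Lie}\mathbf C$. Thus $c'_s\in\mathbf Z$. The unipotent element $c'_u$ of $\mathbf C$ lies in $\mathbf V\le\mathbf U$. So $c'\in C_R(g)$, which proves the claim.

**Step 3: choosing the denominators.** To each $(X,\phi)\in\Pi$ assign a set of embeddings $K\to\mathbb Q_q$ as in Lemma 2, for this $k$. Choose all the primes $q$ distinct and prime to $m$. Take them so large that $X$, $\phi$, and the projections of $\mathrm M_n$ onto its $\mathbf T$-weight spaces are $q$-integral. For a prime $q$ assigned to $(X,\phi)$, put
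$$u_q=\exp(X/q)\in\mathbf D(\mathbb Q_q).$$
By (2.2) there is $u\in\mathbf D(\mathbb Q)$ such that $u\in\mathrm{GL}_n(\mathbb Z_q)u_q$ at the chosen primes, $u\in\mathrm{GL}_n(\mathbb Z_\ell)$ at all other primes, and $u\equiv1\bmod m$. By (2.1), some $h=ug^iu^{-1}$ with $i\ge1$ lies in $\Gamma$.

Let $x\in C_\Gamma(h)$ and $c=u^{-1}xu$. Then $c$ commutes with $g^i$, hence with $g$ and $\mathbf T$. At a chosen prime, the matrix
$$u_qcu_q^{-1}=c+\frac{Xc-cX}{q}+\frac{(\operatorname{ad}X)^2c}{2q^2}+\cdots$$
is integral. Its terms have the distinct weights $0,\alpha,2\alpha,\dots$, so each term is integral. Thus $c$ is $q$-integral and $Xc\equiv cX\bmod q$.

The matrix $c$ is integral at the other primes too, and $\det c=\pm1$. Since $x^{-1}c\in\mathbf D$, we get $c\in\Delta$, so $c\in\Theta$. Moreover $\phi(cXc^{-1})\equiv1\bmod q$ at every prime assigned to $(X,\phi)$. By Step 1 and Lemma 2, all eigenvalues of $\mathrm{Ad}\,c$ lie in $E^k$. Step 2 and the congruence $x\equiv c\bmod m$ now give (3.1). ∎

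## 4. A transfer lemma

Let $L$ be the additive span of $\log R$. It is a $\Gamma$-invariant lattice in $\mathfrak n$, and $l_0L\subseteq\log N$ for some $l_0\ge1$ [7, Chapter 6]. Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ whose images span the image of $\mathbb Z\Gamma$ in $\operatorname{End}L$. For a domain $\mathcal O$ of characteristic zero with fraction field $\mathbb K$, and $h\in\mathrm{GL}(\mathfrak n\otimes\mathbb K)$, put
$$W_{\mathcal O}(h)=\sum_{i=1}^r\gamma_i\{\eta\in L\otimes\mathcal O:h\eta=\eta\}.$$
This is the $\Gamma$-submodule generated by the fixed vectors of $h$. Fix $\xi\in L$.

**(4.1)** *For valuation rings, the condition $\xi\in W_{\mathcal O}(h)$ is unchanged by extending the valued field.*

This holds because the extension of valuation rings is faithfully flat.

**(4.2)** *For a discrete valuation ring, the condition $\xi\notin W_{\mathcal O}(h)$ is open in $h$.*

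Indeed, let $\pi$ be a uniformizer. Then $\xi\notin W_{\mathcal O}(h)+\pi^a(L\otimes\mathcal O)$ for some $a$. The fixed vectors of $h$ form a direct summand, and $h-1$ is injective on a complement. Suppose $\eta=\eta_0+\eta_1$ in this decomposition and $h'\eta=\eta$. Then $(h-1)\eta_1=(h-h')\eta$, so $\pi^a$ divides $\eta_1$ whenever $h'$ is close enough to $h$. Hence $W_{\mathcal O}(h')\subseteq W_{\mathcal O}(h)+\pi^a(L\otimes\mathcal O)$.

Let $f:Y\to\mathrm{GL}(\mathfrak n)$ be a morphism of affine $\mathbb Q$-varieties. Say that $\xi$ *escapes over* a valuation ring $\mathcal O$ if $\xi\notin W_{\mathcal O}(f(y))$ for some $y\in Y(\mathbb K)$.

**Lemma 4.** *If $\xi$ escapes over some valuation ring containing $\mathbb Q$, then it escapes over $\mathbb C[[t]]$, and over $\mathbb Z_p$ for infinitely many primes $p$.*

*Proof.* Escaping is a first-order property of valued fields, and by (4.1) it passes to extensions. We use two classical theorems [8].

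- (Robinson) All algebraically closed, non-trivially valued fields of residue characteristic zero are elementarily equivalent.
- (Ax–Kochen–Ershov) Henselian valued fields of residue characteristic zero are elementarily equivalent if their residue fields and their value groups are.

By the first theorem, $\xi$ escapes in the Puiseux field $\bigcup_e\overline{\mathbb Q}((t^{1/e}))$. By (4.1) it escapes over some $\overline{\mathbb Q}[[t^{1/e}]]\cong\overline{\mathbb Q}[[t]]$. So it escapes over $\kappa[[t]]$ for every field $\kappa\supseteq\overline{\mathbb Q}$.

Take a non-principal ultrafilter on the primes that contains, for every number field, the set of primes splitting completely in it. The ultraproduct $\kappa$ of the fields $\mathbb F_p$ contains $\overline{\mathbb Q}$. By the second theorem, the ultraproduct of the $\mathbb Q_p$ is elementarily equivalent to $\kappa((t))$. Łoś's theorem finishes the proof. ∎

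## 5. Proof of Theorem A

Lemma 1 and Proposition 3 give $P(\Gamma)\le R$, which proves (1).

### Upper bound: $\log P(\Gamma)\subseteq\mathfrak p$

Let $x\in R$ with $\xi=\log x\notin\mathfrak p$. We show that $x\notin P(\Gamma)$.

Fix a regular $g_0\in\Gamma_1$ with its groups $\mathbf T,\mathbf C,\mathbf V$, and put $s_0=(g_0)_s$. Define
$$f:\widetilde{\mathbf D}\times\mathbf V\to\mathbf H,\qquad f(u,v)=\rho(us_0vu^{-1}),$$
where $u$ also denotes its image in $\mathbf D$. By (2.3), the fixed space of $f(u,v)$ is unchanged if $s_0$ is replaced by another regular element of $\mathbf T$, or $v$ by a positive power.

We have $\xi\notin W_{\mathbb C[[t]]}(h)$ for some $h\in\mathbf H(\mathbb C((t)))$. By (4.2) this holds on a neighbourhood of $h$. That neighbourhood is Zariski dense, because $\mathbf H$ is smooth and connected. So we may assume that, over an algebraic closure, $h$ is the image of a regular element. Since $\mathbf G^\circ=\mathbf D\mathbf C^\circ$, this element has the form $usvu^{-1}$ with $u\in\mathbf D$, $s\in\mathbf T$ regular, and $v\in\mathbf V$. Thus $\xi$ escapes for $f$ over a valuation ring containing $\mathbb Q$.

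By Lemma 4, there are arbitrarily large primes $p$ with $\xi\notin W_{\mathbb Z_p}(f(u,v))$ for some $\mathbb Q_p$-point $(u,v)$. By (2.2) and (4.2), we may take $u$ rational and $v\in\mathbf V^*(\mathbb Q)$. Lemma 1 and (4.2) then give a good $g\in\mathbf C^\circ$ with
$$\xi\notin W_{\mathbb Z_p}(f(u,g_u))=W_{\mathbb Z_p}(\rho(ugu^{-1})).$$
By (2.1), a positive power $g'$ of $ugu^{-1}$ is good. It has the same fixed space, so $\xi\notin W:=W_{\mathbb Z_p}(\rho(g'))$.

For large $p$, the module $L\otimes\mathbb Z_p$ is a Lie ring spanned by $\log N$. The logarithm and Baker–Campbell–Hausdorff series, truncated at the nilpotency class, are then $p$-integral. For $y\in N$, the operator $\operatorname{ad}(\log y)$ is the logarithm of the action of $y$, so it preserves $W$. Hence $W$ is an ideal.

It follows that $\{y\in R:\log y\in W\}$ is a subgroup normalized by $\Gamma$. It contains $C_R(g')$ but not $x$. Proposition 3 gives $x\notin P(\Gamma)$.

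### Lower bound: each $\xi\in L\cap\mathfrak p$ has a positive multiple in $\log(N\cap P(\Gamma))$

We first show that there is $k\ge1$ such that
$$k\xi\in W_{\mathbb Z}(\rho(g))\quad\text{for all }g\in\Gamma_1.\tag{5.1}$$
Otherwise there are $g_i\in\Gamma_1$ and primes $p_i$ with $i!\,\xi\notin W_{\mathbb Z_{p_i}}(\rho(g_i))$. Let $\mathcal O$ be a non-principal ultraproduct of the rings $\mathbb Z_{p_i}$, and let $h=(\rho(g_i))_i$. No positive integer multiple of $\xi$ lies in $W_{\mathcal O}(h)$. So $\xi$ escapes, for $Y=\mathbf H$, over the valuation ring $\mathcal O\otimes\mathbb Q$. By Lemma 4 it escapes over $\mathbb C[[t]]$, contrary to $\xi\in\mathfrak p$.

Next, there are $l_1,l_2\ge1$ such that, for all elements of $N$,
$$l_1(\log xy-\log x)\in\log\big(\langle y\rangle^{\langle x,y\rangle}\big),\qquad l_2\sum_{i=1}^{2r}\log x_i\in\log\langle x_1,\dots,x_{2r}\rangle.\tag{5.2}$$
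It suffices to check these for free generators of a free nilpotent group. There, every element of the Mal'cev completion has a positive power in the group. In the first formula that power is killed by $y\mapsto1$, so it lies in the normal closure of $y$.

Now let $g\in\Gamma$ be arbitrary. Put $Q=N\cap C_\Gamma(g)^\Gamma$, and write $L^g$ for the fixed lattice of $g$. The set $\log Q$ is $\Gamma$-invariant, is closed under integer multiples, and contains $l_0L^g$. For $x\in N$ we have $y=x^{-1}gxg^{-1}\in Q$. So the first formula in (5.2) gives $l_0l_1(g-1)L\subseteq\log Q$.

Let $e=|\Gamma:\Gamma_1|$. For $\eta\in L^{g^e}$, averaging as in [1, 3.9] gives
$$e\eta=\sum_{i=0}^{e-1}g^i\eta-\sum_{i=0}^{e-1}(g^i-1)\eta\in L^g+(g-1)L.$$
Apply (5.1) to $g^e$. We find that $l_0l_1ek\,\xi$ is a sum of $2r$ elements of $\log Q$, so $l_0l_1l_2ek\,\xi\in\log Q$. The multiplier does not depend on $g$, and $\log$ is injective on $N$. This proves the lower bound.

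### Conclusion

The finitely generated nilpotent group $N_{\mathfrak p}=\{x\in N:\log x\in\mathfrak p\}$ contains $N\cap P(\Gamma)$. Each of its elements has a positive power in that subgroup, so the index is finite. Since $N$ has finite index in $R$ and in $F$, part (2) follows.

In particular, $P(\Gamma)$ is finite exactly when $\mathfrak p=0$. A non-trivial finite normal subgroup contains a minimal normal subgroup, which lies in $P(\Gamma)$. This proves (3). ∎

## 6. Proof of Corollary B

**(1)** Suppose no eigenvalue of $A$ is a root of unity. Then $F=\mathbb Z^n$, and a power of $A$ lies in $\mathbf H$ and fixes no non-zero vector. So $\mathfrak p=0$, and the group is torsion-free. If some eigenvalue is a root of unity, a non-zero element of $\mathbb Z^n$ is centralized by a finite-index subgroup. Its logarithm is fixed by $\mathbf H$ and so lies in $\mathfrak p$.

**(2)** The adjoint Lie group is a direct product of factors in which $\Gamma$ projects to irreducible lattices [6, Chapter V]. So it suffices to show that an irreducible lattice in an adjoint group has trivial pseudocentre.

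In real rank at least two, the lattice is isomorphic to an arithmetic group by Margulis's theorem [3, Chapter IX], and Theorem A applies. In real rank one, it is non-elementary relatively hyperbolic, hence acylindrically hyperbolic, and Genevois's theorem applies. In both cases the pseudocentre is a virtually nilpotent normal subgroup. It is therefore trivial by Borel density.

For $\mathrm{GL}_n(\mathbb Z)$, the group $R$ consists of scalar matrices.

For $\mathrm{UT}_n(\mathbb Z)$ with $n\ge2$, let $h$ be conjugation by $1+f$, where $f=e_{12}+t(e_{23}+\dots+e_{n-1,n})$. Then $\operatorname{Fix}(h)$ has basis $t^{1-i}f^i$ for $1\le i<n$, and $t^{1-i}f^i\equiv e_{1,i+1}\bmod t$. So $\mathfrak p$ lies in the invariant subspace of matrices supported on the first row. By symmetry it is also supported on the last column. Hence $\log P(\Gamma)\subseteq\mathbb Qe_{1n}$, and $P(\Gamma)$ is central.

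**(3)** Decompose $\mathfrak n\otimes\mathbb C$ into irreducible $\mathbb C\Gamma$-modules $V_i$. If $V_i$ has the weight zero, every $h$ has eigenvalue $1$ on it. So $h$ fixes a vector of $V_i[[t]]$ not divisible by $t$. By Burnside's theorem, this vector generates $V_i[[t]]$ over $\mathbb C[[t]]\Gamma$. A generic element of a maximal torus fixes no non-zero vector in the remaining summands.

The sum of the summands of the first kind is defined over $\mathbb Q$, since it is generated by the fixed space of a maximal $\mathbb Q$-torus. It therefore equals $\mathfrak p\otimes\mathbb C$.

For example, when $n\ge2$, the group $\mathbb Z^n\rtimes\mathrm{SL}_n(\mathbb Z)$ has trivial pseudocentre. The pseudocentre of $\mathfrak{sl}_n(\mathbb Z)\rtimes\mathrm{SL}_n(\mathbb Z)$ has Hirsch length $n^2-1$.

**(4)** By Theorem A, $\Gamma$ is nilpotent modulo a finite normal subgroup. That quotient equals its pseudocentre, so it is abelian [1, 2.27]. Thus $\Gamma'$ is finite. A group that equals its pseudocentre and has finite derived subgroup is central-by-finite [1, 2.31].

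**(5)** Let $\lambda=1+\sqrt2$, $\delta=\operatorname{diag}(\lambda,1,1)$, and $\Gamma=\mathrm{UT}_3(\mathbb Z[\sqrt2])\rtimes\langle\delta\rangle$. For $j\ge1$, only the identity of $\Gamma$ commutes with both $\delta^j$ and $1+je_{12}$. So all non-trivial conjugacy classes are infinite.

Here $\mathfrak n\otimes\mathbb C$ is a sum of two Heisenberg algebras, one for each embedding of $\mathbb Q(\sqrt2)$. In each, $\Gamma$ preserves the plane $\langle e_{23},e_{13}\rangle$ and acts trivially on its quotient by $\langle e_{13}\rangle$. So every $h$ fixes some $ye_{23}+ze_{13}$ with $y,z\in\mathbb C[[t]]$, one of which is a unit.

Apply $\gamma-1$ to this vector for $\gamma=1+e_{12}$ and for $\gamma=\delta$. We obtain $ye_{13}$ and a non-zero constant multiple of $ze_{13}$. Thus $\mathfrak p$ contains the centre of $\mathfrak n$, and $P(\Gamma)\ne1$. ∎

## 7. Baumslag–Solitar groups

Let $G=BS(m,n)=\langle a,b\mid ba^mb^{-1}=a^n\rangle$. If $mn=0$, then $G$ is cyclic or a free product, and is covered by [1]. If $|m|=|n|=1$, then $G$ is $\mathbb Z^2$ or the Klein bottle group, the elementary cases of [1, 3.5]. The following theorem covers all remaining cases and so answers [1, Question 3.6].

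**Theorem C.** *Let $mn\ne0$. If $|m|\ne|n|$, then $P(G)$ is the intersection of the finite-index subgroups of $G$. If $|m|\ge2$, then $P(BS(m,m))=\langle a^m\rangle$ and $P(BS(m,-m))=\langle a^{2m}\rangle$.*

*Proof.* Put $d=\gcd(m,n)$, $A=\langle a\rangle^G$ and $B=\langle a^d\rangle^G$. If $d>1$, then $G/B\cong C_d*\mathbb Z$ has trivial pseudocentre [1, 6.9], so $P(G)\le B$.

Suppose $|m|\ne|n|$. Moldavanskii [4] showed that the intersection of the finite-index subgroups is the normal closure of the commutators $[b^ka^db^{-k},a]$, $k\in\mathbb Z$. This normal closure is $[A,B]$.

*Lower bound.* For each $g\in G$ there are non-zero $i,j$ with $ga^ig^{-1}=a^j$. So $C_G(g)^G$ contains $a^i$ if $i=j$, and contains $a^{j-i}$ otherwise. Thus $a$ has finite order in $G/C_G(g)^G$. In this quotient, $\langle a^m\rangle$ and $\langle a^n\rangle$ have the same order, so both equal $\langle a^d\rangle$. This subgroup is therefore normal, and it is centralized by all conjugates of $a$. Hence $[A,B]\le P(G)$.

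*Upper bound.* Put $r=n/m$, and let $\pi$ send $a$ and $b$ to the affine maps $x\mapsto x+1$ and $x\mapsto rx$. Then $\pi(G)$ consists of the maps $x\mapsto r^kx+c$ with $c\in\mathbb Z[r^{\pm1}]$.

Let $p\nmid mn$ be prime. Lemma 2, with $K=\mathbb Q$ and exponent $p-1$, gives an integer $s$ prime to $pmn$ such that $r^k\equiv1\bmod s$ implies $r^k\equiv1\bmod p$. The stabilizer of the point $1/s$ consists of the maps
$$x\mapsto r^kx+(1-r^k)/s,\qquad r^k\equiv1\bmod s.$$
It is non-trivial, and it is the centralizer of each of its non-identity elements. All its elements are trivial modulo $p$. As $p$ is arbitrary, $P(\pi(G))=1$. Hence $P(G)\le B\cap\ker\pi$; when $d=1$ this follows from $\ker\pi\le A=B$.

The group $B/[A,B]$ is a cyclic $\mathbb Z[b^{\pm1}]$-module, generated by $a^d$ and killed by $(m/d)b-n/d$. By Gauss's lemma, this polynomial generates the kernel of evaluation at $r$. So $\pi$ is injective on $B/[A,B]$, and $P(G)=[A,B]$.

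Finally let $|m|=|n|\ge2$, so that $B=\langle a^m\rangle$. If $m=n$, then $B$ is central and $P(G)=B$. If $m=-n$, every element centralizes or inverts $a^m$, so $a^{2m}\in P(G)$. Passing to $G/B$, and using that $b$ inverts $B$, shows that $C_G(b)=\langle b\rangle$. The image of $a$ in $G/\langle b\rangle^G$ has order $2|m|$. So $P(G)=\langle a^{2m}\rangle$. ∎

## 8. McLain groups over fields

For a finite poset $\Lambda$ and a field $\mathbb F$, let $J$ be the span of the matrix units $e_{ij}$ with $i<j$. The McLain group is $M=1+J$.

For finite $\Lambda$, Conjecture 4.9 of [1] predicts that $1+e_{\alpha\beta}\in P(M)$ exactly when
$$|\{i:i<\alpha\}|+|\{i:i>\beta\}|<\tau.$$
Here $\tau$ is the least size of a set meeting every pair $y<z$ in the interval $[\alpha,\beta]$.

Let $\mathcal G$ be a non-empty finite simple graph without isolated vertices. Let $\Lambda$ consist of its vertices, its edges, and six further points $d_1,d_2,d_3,\alpha,\beta,\omega$. The order is generated by
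$$d_i<\alpha<y<z<\beta<\omega\qquad\text{whenever the vertex $y$ lies on the edge $z$.}$$

**Theorem D.** *For this poset, $1+e_{\alpha\beta}\in P(M)$ if and only if $\mathcal G$ has no proper colouring by the points of $\mathbb P^1(\mathbb F)$.*

If $\mathcal G$ consists of five disjoint edges, then $\tau\ge5>4$, but $\mathcal G$ is $2$-colourable. So the conjecture fails over every field. For $\mathcal G=K_4$, membership holds only when $|\mathbb F|=2$, so no criterion depending only on the poset can be correct. Over each fixed finite field, the theorem also shows that deciding membership is coNP-hard.

*Proof.* Write $e_i$ for basis columns and $e_i^*$ for basis rows. Let $D=\langle e_{d_1},e_{d_2},e_{d_3}\rangle$, so that $JD=0$. For an edge $z$, put $A_z=\langle e_i:i<z\rangle$ and $B_z=\langle e_z^*,e_\beta^*,e_\omega^*\rangle$.

Suppose first that a colouring exists. Represent the colour of each vertex $y$ by a non-zero vector $a_y\in\langle e_{d_2},e_{d_3}\rangle$. Define $f\in J$ by $fe_\alpha=e_{d_1}$, $fe_y=a_y$ and $fe_\omega=e_\beta$, with all other columns zero. The kernel of $f$ on each $A_z$ is $D$.

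Let $x\in J$ commute with $f$. For a vertex or edge $j$ we have $fxe_j=xfe_j=0$, so $xe_j\in D$. Also $xe_\beta=fxe_\omega\in D$. Thus restriction to the interval $[\alpha,\beta]$ is a homomorphism that kills $C_M(1+f)$ but not $1+e_{\alpha\beta}$.

Now suppose that no colouring exists. Let $g=1+f\in M$ and $Q=C_M(g)^M$. Let $I$ be the span of those $e_{ij}\in J$ for which $i$ is some $d_k$, $\alpha$ or a vertex, and $j$ is an edge, $\beta$ or $\omega$. This is an ideal with $I^2=0$, and it contains every $A_zB_z$. Consider the subspace
$$I_0=\{w\in I:1+\mathbb Fw\subseteq Q\}.$$
For a matrix unit $e\in J$ and $w\in I$, one of $ew$ and $we$ is zero. So conjugation by $1+e$ shows that $I_0$ is an ideal. It contains every $w\in I$ commuting with $f$. For every $w\in I$ it contains $gwg^{-1}-w$, and hence $fw-wf$.

Call a column in $A_z$ *essential* if it is not in $D$. Call a row in $B_z$ *essential* if it is not in $\mathbb Fe_\omega^*$. For essential $u$ and $\phi$ we have $e_\alpha\in\mathbb Fu+Ju$ and $e_\beta^*\in\mathbb F\phi+\phi J$. So it suffices to find in $I_0$ a product of an essential column and an essential row.

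There are an edge $z$ and a column $u\in A_z$ such that either $u$ is essential and $fu=0$, or $fu$ is essential. Otherwise, for every edge $\{y,y'\}$, the vectors $fe_\alpha,fe_y,fe_{y'}$ would be independent in $D$. The lines spanned by the $fe_y$ in $D/\mathbb Ffe_\alpha$ would then give a colouring.

Fix such $z$ and $u$. There are two cases.

- If $f_{z\beta}=0$, some essential $\phi\in B_z$ has $\phi f=0$. When $fu=0$, the matrix $u\phi$ commutes with $f$ and lies in $I_0$. Otherwise $(fu)\phi=f(u\phi)-(u\phi)f\in I_0$.
- If $f_{z\beta}\ne0$, the row $e_z^*f$ is essential, and $w=(fu)e_z^*-u(e_z^*f)\in I_0$. When $fu=0$, use $w$. Otherwise use $we_{z\beta}=(fu)e_\beta^*$.

In every case $1+e_{\alpha\beta}\in Q$. Since $g$ was arbitrary, $1+e_{\alpha\beta}\in P(M)$. ∎
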